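\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\A{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\fP{\mathfrak{P}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\Aff{\mathbb{A}}
\newcommand\PP{\mathbb{P}}
\newcommand\HH{\mathbb{H}}
\newcommand\Qb{\overline{\Q}}
\newcommand\Yb{\overline{Y}}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\spe}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fil}{Fil}

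\begin{document}
\title{Finite periods from finite Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finite periods, Frobenius element, Cartier operator, linear recurrence}

\begin{abstract}
Rosen described the Frobenius periods of zero-dimensional varieties, modulo large primes, by linear recurrences and by functions on finite Galois groups. We extend both descriptions to every dimension. In particular, every matrix entry of Frobenius modulo $p$ on the compactly supported cohomology of a smooth affine Galois cover is a sum, over the $\F_p$-points of the base, of a fixed function of their Frobenius elements. We also remove Rosen's equivariance condition by allowing recurrences with polynomial coefficients.
\end{abstract}
\maketitle

\section{Introduction}

The $\Q$-algebra
\[
\A:=\frac{\prod_p\F_p}{\bigoplus_p\F_p}
\]
records residues modulo all large primes at once, and is the home of the finite analogues of periods. Rosen \cite{Ros20} defined a subring $\cP^0_\A\subset\A$ that plays the part of $\Qb$. His Theorem 1.1 describes it in three ways: by the $p$-th terms of linear recurrent sequences, by equivariant functions on finite Galois groups, and by matrix coefficients of Frobenius on number fields. The theorem was made explicit by Rosen, Takeyama, Tasaka and Yamamoto \cite{RTTY}, and carried over to $\F_q(\theta)$ by Matsuzuki, Sakamoto and Ueki \cite{MSU}. These works all concern dimension $0$.

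The third description makes sense in any dimension. The crystalline Frobenius, reduced modulo $p$, gives an endomorphism $F_\A$ of $H^i_{dR}(Z)\otimes\A$ for every variety $Z$ over $\Q$. Its matrix coefficients span a ring $\cP_\A$ (see \cite{Ros20}, \S4.2, and \cite{Ros18}). The congruence formulas of Katz \cite{Katz} and Fulton \cite{Ful} relate \emph{traces} of Frobenius to numbers of points. We show that weighted counts of points give every matrix coefficient, and that finite Galois groups suffice to describe the weights.

\subsection{Results}
Varieties are reduced and quasi-projective over $\Q$, and may be singular. Galois covers are finite, \'etale and connected. We reduce modulo large primes using any model over some $\Z[1/N]$.

The case $d=0$ of the following result is Theorem 1.1 of \cite{Ros20}.

\begin{theorem}\label{th1}
For every $d\geq0$, the following three constructions give the same subset of $\A$.
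\begin{enumerate}
\item The elements $\big(\sum_{x\in\F_p^d}a_p(x)\big)_p$, where $a_0,a_1,\ldots\in\Q[x_1,\ldots,x_d]$ satisfy a recurrence $a_{n+r}=c_1a_{n+r-1}+\dots+c_ra_n$ with coefficients $c_i\in\Q[x_1,\ldots,x_d]$ independent of $n$.
\item The elements $\big(\sum_{x\in X(\F_p)}g(\phi_x)\big)_p$, where $X\subset\Aff^d$ is a dense affine open set, $Y\to X$ is a Galois cover with group $\Gamma$, the function $g:\Gamma\to\cO(Y)$ satisfies
\begin{equation}\label{eqg}
g(\sigma\tau\sigma^{-1})=\sigma(g(\tau)),
\end{equation}
and $g(\phi_x)\in\F_p$ is its value at the Frobenius of $x$ (see \S\ref{secgal}).
\item The $\Q$-linear combinations of matrix coefficients of $F_\A$ on the de Rham cohomology of varieties of dimension at most $d$.
\end{enumerate}
\end{theorem}
\noindent We compare (1) with (2) in Theorem \ref{thseq}, and (2) with (3) in Theorem \ref{thdim}.

\begin{definition}
Write $\cP^d_\A$ for this subset, so that $\cP_\A=\bigcup_d\cP^d_\A$.
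\end{definition}

The central step is that (2) and (3) match one cover at a time, over a general base. Here $H_c$ denotes de Rham cohomology with compact support.

\begin{theorem}\label{th2}
Let $X$ be a smooth, affine, geometrically connected variety of dimension $d$, and let $Y\to X$ be a Galois cover with group $\Gamma$. As $g:\Gamma\to\cO(Y)$ runs over the functions satisfying \eqref{eqg}, the elements
\[
\Big(\sum_{x\in X(\F_p)}g(\phi_x)\Big)_p
\]
are exactly the $\Q$-linear combinations of matrix coefficients of $F_\A$ on $H^d_c(Y)$.
\end{theorem}

For $X=\spe\Q$ this is Theorem 4.2 of \cite{Ros20}. For $Y=X$ it identifies the matrix coefficients on $H^d_c(X)$ with the sums of regular functions over $X(\F_p)$.

\begin{remark}
Let $X$ be the affine curve $y^2=x^5+1$, and let $p>11$ be a prime congruent to $1$ modulo $5$. The Cartier--Manin matrix is diagonal, with entries $\binom{(p-1)/2}{(p-1)/5}$ and $\binom{(p-1)/2}{2(p-1)/5}$. The number of points gives their sum, up to sign. A weight that separates them is
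\[
\sum_{(x,y)\in X(\F_p)}(28+63x^5)\equiv-10\binom{(p-1)/2}{(p-1)/5}\pmod p.
\]
\end{remark}

With one more variable, the cover can be dispensed with.

\begin{corollary}\label{cor1}
For $\alpha\in\A$, each of the following is equivalent to $\alpha\in\cP^d_\A$.
\begin{enumerate}
\item There are $P,Q\in\Q[x_0,\ldots,x_d]$ such that, for large $p$,
\[
\alpha_p=\sum_{x\in\F_p^{d+1},\ Q(x)\neq0}\frac{P(x)}{Q(x)}.
\]
\item There are $P,Q\in\Q[x_0,\ldots,x_d]$ with $Q(0)\neq0$ such that, for large $p$, the coefficient of $(x_0\cdots x_d)^p$ in $P/Q$ reduces to $\alpha_p$.
\end{enumerate}
\end{corollary}

Our last theorem returns to dimension $0$ and removes the hypothesis \eqref{eqg}. We keep only the condition $\sigma(g(\sigma))=g(\sigma)$, which is what makes the value at a Frobenius element lie in $\F_p$. That value now depends on a prime above $p$, and the sequence has to select the prime.

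\begin{theorem}\label{th3}
One can choose a prime $\fP_p$ of $\Qb$ above each $p$ so that the following holds. Let $L/\Q$ be a finite Galois extension, and let $g:\gal(L/\Q)\to L$ satisfy $\sigma(g(\sigma))=g(\sigma)$ for all $\sigma$. Then there is a sequence of rational numbers satisfying a recurrence
\begin{equation}\label{eqpoly}
a_{n+r}=c_1(n)a_{n+r-1}+\dots+c_r(n)a_n,\qquad c_i\in\Q[n],
\end{equation}
such that $a_p\equiv g(\phi_{\fP_p})\pmod{\fP_p}$ for all large $p$.
\end{theorem}

\begin{corollary}\label{cor2}
There is a countable subalgebra $\mathcal T\subset\A$, integral over $\Q$ and containing $\cP^0_\A$, with the following two properties. Every element of $\mathcal T$ is $(a_p\bmod p)_p$ for a sequence as in \eqref{eqpoly}. For every monic $f\in\mathcal T[x]$, some element of $\mathcal T$ is a root of $f$ modulo every large prime at which $f$ has a root.
\end{corollary}

Thus the classical square root $\big(\frac{p-1}2\big)!$ of $-1$ has a counterpart for every polynomial. With constant coefficients this is impossible for any $f\in\Q[x]$ without rational roots, by Theorem 1.6 of \cite{Ros20}.

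We do not determine the relations among finite periods, which are the subject of the period conjectures of \cite{Ros18}. Luca and Zudilin \cite{LZ} proved the transcendence in $\A$ of Frobenius traces of elliptic curves, so $\cP^0_\A\neq\cP^1_\A$. We do not prove that $\cP^d_\A\neq\cP^{d+1}_\A$ for any $d\geq1$.

\section{Functions on the Galois group of a cover}\label{secgal}

Let $X$ be a connected smooth affine variety of dimension $d$, and let $Y\to X$ be a Galois cover. Its group $\Gamma$ acts on the left on $B:=\cO(Y)$.

Let $p$ be large, and let $y\in Y(\overline\F_p)$ lie above $x\in X(\F_p)$. We view $y$ as a ring homomorphism from a model of $B$ to $\overline\F_p$. The Frobenius element $\phi_y\in\Gamma$ is defined by $y(\phi_yb)=y(b)^p$. The other points above $x$ are the $y\circ\sigma$, with Frobenius elements $\sigma^{-1}\phi_y\sigma$. Hence, if $g:\Gamma\to B$ satisfies \eqref{eqg}, then $y(g(\phi_y))$ lies in $\F_p$ and depends only on $x$. This is the value $g(\phi_x)$.

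For an arbitrary function $g:\Gamma\to B$, put
\[
S_p(g):=\frac1{|\Gamma|}\sum_{x\in X(\F_p)}\ \sum_{y\text{ above }x}y(g(\phi_y)).
\]
The average $\bar g(\tau):=|\Gamma|^{-1}\sum_\sigma\sigma(g(\sigma^{-1}\tau\sigma))$ satisfies \eqref{eqg}, and $S_p(g)=\sum_x\bar g(\phi_x)$. So arbitrary functions give the same sums as equivariant ones.

\subsection{The Cartier operator}
On a smooth $d$-dimensional scheme over $\F_p$, the Cartier operator $C$ is an additive operator on rational $d$-forms (see \cite{BK}, \S1.3). It satisfies $C(a^p\omega)=aC(\omega)$, kills exact forms, preserves regularity, and commutes with \'etale pull-back. In \'etale coordinates, writing $dx/x=\bigwedge_i dx_i/x_i$, we have
\begin{equation}\label{eqC}
C\Big(x^u\frac{dx}x\Big)=\begin{cases}x^{u/p}\,dx/x&\text{if }u\in p\Z^d,\\0&\text{otherwise.}\end{cases}
\end{equation}
It is the trace map of the Frobenius morphism. On a projective scheme it therefore preserves the Serre duality trace $t:H^d(\Omega^d)\to\F_p$.

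By equivariant resolution of singularities \cite{Kol}, the action of $\Gamma$ extends to a smooth projective $\Yb\supset Y$ whose boundary $D$ is a simple normal crossings divisor. Put
\[
V:=H^0(\Yb,\Omega^d(D)),\qquad H:=H^d_{dR}(Y)=\Omega^d(Y)/d\Omega^{d-1}(Y).
\]
Both spaces are finite-dimensional. We use freely that the cohomology of any fixed coherent sheaf or de Rham complex on $\Yb$ commutes with reduction modulo large primes.

Fix $\omega\in\Omega^d(Y)$, and let $z$ be a local equation for $D$. For large $p$ the form $z^p\omega$ is regular, hence so is $zC(\omega)$. Thus $C(\omega)$ lies in the reduction of $V$, and we obtain a $\Q$-linear map
\[
C_\A:H\to V\otimes\A\subset\Omega^d(Y)\otimes\A.
\]

\begin{definition}
Let $\cC(Y)\subset\A$ be the $\Q$-span of the elements $\lambda(C_\A\omega)$, where $\omega\in\Omega^d(Y)$ and $\lambda$ is a linear form on $V$, or equivalently on $\Omega^d(Y)$. Let $\cC^d$ be the union of the $\cC(Y)$ over all connected smooth affine $Y$ of dimension $d$.
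\end{definition}

\begin{lemma}\label{lemmono}
If $Y'\to Y$ is a dominant \'etale map of connected smooth affine varieties, then $\cC(Y)\subset\cC(Y')$. The set $\cC^d$ is a vector space, it is the union of the $\cC(Y)$ over Galois covers $Y$ of affine open subsets of $\Aff^d$, and $\cC^d\subset\cC^{d+1}$.
\end{lemma}
\begin{proof}
Pull-back of forms to $Y'$ is injective and commutes with $C$, which gives the first claim. The function fields of any two connected smooth varieties of dimension $d$ embed in one finite Galois extension of $\Q(x_1,\ldots,x_d)$. So both varieties receive dominant \'etale maps from one Galois cover of a small enough affine open subset of $\Aff^d$. This gives the next two claims. The last follows from $C(\omega\wedge dz/z)=C(\omega)\wedge dz/z$ on $Y\times\mathbb G_m$.
\end{proof}

\subsection{Sums over points}
To a function $g:\Gamma\to B$ we attach the linear map
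\[
T_g:V\to H,\qquad \omega\mapsto\frac{(-1)^d}{|\Gamma|}\sum_{\sigma\in\Gamma}\big[\sigma\big(g(\sigma)\,\omega\big)\big].
\]
It is defined over $\Q$ and does not involve $p$. The next lemma is a trace formula of the kind found in \cite{Ful} and \cite{And}, arranged to be uniform in $p$.

\begin{lemma}\label{lemtrace}
For every $g:\Gamma\to B$, we have $(S_p(g))_p=\Tr(C_\A\circ T_g)$.
\end{lemma}
\begin{proof}
We use the following case of the Woods Hole formula (\cite{SGA5}, Expos\'e III, 6.12). Let $f$ be an endomorphism with $df=0$ of a smooth projective scheme over an algebraically closed field. Let $\mathcal L$ be a line bundle and $u:f^*\mathcal L\to\mathcal L$ a homomorphism. Then
\[
\sum_{f(y)=y}u_y=\sum_i(-1)^i\Tr\big(u\circ f^*\mid H^i(\mathcal L)\big),
\]
where $u_y$ is the scalar by which $u$ acts on the fibre at $y$.

Since $Y$ is affine, $\varinjlim_eH^j(\Yb,\Omega^d(eD))=0$ for $j>0$. By Serre duality there is an $e\geq2$ such that
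\begin{equation}\label{eqzero}
H^i(\cO(-eD))\to H^i(\cO(-D))\quad\text{is zero for all }i<d.
\end{equation}
This remains true modulo large primes.

Fix $\sigma\in\Gamma$ and put $h=g(\sigma)$. Let $f$ be the endomorphism of $\Yb_{\F_p}$ that acts on functions by $s\mapsto\sigma^{-1}(s)^p$, and extend scalars to $\overline\F_p$. Its fixed points in $Y$ are the points $y$ above $X(\F_p)$ with $\phi_y=\sigma$. Take $\mathcal L=\cO(-D)$, so that $f^*\mathcal L=\cO(-pD)$. For large $p$, multiplication by $h$ defines
\[
u:\cO(-pD)\to\cO(-eD)\subset\mathcal L.
\]
We have $u_y=y(h)$ at fixed points in $Y$, and $u_y=0$ at fixed points in $D$. By \eqref{eqzero}, only $H^d$ contributes to the formula, so
\[
\sum_{\phi_y=\sigma}y(h)=(-1)^d\Tr\big(s\mapsto h\,\sigma^{-1}(s)^p\mid H^d(\cO(-D))\big).
\]
The space $H^d(\cO(-D))$ is Serre dual to $V$, and for $\omega\in V$,
\[
t\big(h\,\sigma^{-1}(s)^p\,\omega\big)=t\big(\sigma^{-1}(s)\,C(h\omega)\big)=t\big(s\,C(\sigma(h\omega))\big).
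\]
So the last trace equals that of $\omega\mapsto C(\sigma(h\omega))$ on $V$ modulo $p$. Summing over $\sigma$ proves the lemma.
\end{proof}

The following fact is the reason why these sums detect more than traces.

\begin{lemma}\label{lemdense}
If $X$ is geometrically connected, then every linear map $V\to H$ is of the form $T_g$.
\end{lemma}
\begin{proof}
Put $M=\Omega^d(Y)$, an invertible $B$-module. Let $\mathcal D$ be the ring of operators on $M$ generated by $B$, by $\Gamma$, and by the Lie derivatives $L_\xi$ along vector fields $\xi$ on $Y$. We have
\begin{equation}\label{eqlie}
L_\xi(h\eta)=\xi(h)\eta+hL_\xi\eta\qquad(h\in B,\ \eta\in M).
\end{equation}

We claim that $M$ is a simple $\mathcal D$-module with endomorphism ring $\Q$. A submodule has the form $JM$ for an ideal $J$, and $J$ is stable under all derivations by \eqref{eqlie}. Suppose $J\neq0$. At any closed point, an element of $J$ with the least order of vanishing must be non-vanishing, since otherwise one of its derivatives would have smaller order. Hence $J=B$. An endomorphism of $M$ is multiplication by some $b\in B$ that is $\Gamma$-invariant and killed by all derivations. Such a $b$ lies in $\cO(X)$ and is algebraic over $\Q$, so $b\in\Q$ because $X$ is geometrically connected. This proves the claim.

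Let $\omega_1,\ldots,\omega_m$ be a basis of $V$. By the claim and the Jacobson density theorem, the vector $(\omega_1,\ldots,\omega_m)$ generates the $\mathcal D$-module $M^m$.

A linear form on $\Hom(V,H)$ can be written $T\mapsto\sum_i\lambda_i(T\omega_i)$ with $\lambda_i\in H^\vee$. Suppose it kills every $T_g$. Taking $g$ supported on one element of $\Gamma$, we see that $(\omega_1,\ldots,\omega_m)$ belongs to
\[
N:=\Big\{(\eta_i)\in M^m:\ \sum_i\lambda_i[h\,\sigma(\eta_i)]=0\text{ for all }h\in B,\ \sigma\in\Gamma\Big\}.
\]
This space is clearly stable under $B$ and $\Gamma$. It is also stable under each $L_\xi$. Indeed, $\sigma L_\xi=L_{\xi'}\sigma$ with $\xi'=\sigma\xi\sigma^{-1}$, and the Lie derivative of a top-degree form is exact, so \eqref{eqlie} gives
\[
[h\,\sigma(L_\xi\eta)]=-[\xi'(h)\,\sigma(\eta)]\quad\text{in }H.
\]
Therefore $N=M^m$, and every $\lambda_i$ vanishes.
\end{proof}

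\begin{theorem}\label{thcart}
For every $g:\Gamma\to B$, the element $(S_p(g))_p$ lies in $\cC(Y)$. If $X$ is geometrically connected, every element of $\cC(Y)$ arises from some $g$ satisfying \eqref{eqg}.
\end{theorem}
\begin{proof}
By definition, $\cC(Y)=\{\Tr(C_\A\circ T):T\in\Hom(V,H)\}$. Apply Lemmas \ref{lemtrace} and \ref{lemdense}, and replace $g$ by $\bar g$.
\end{proof}

\subsection{Recurrent sequences}

\begin{theorem}\label{thseq}
The sets \textup{(1)} and \textup{(2)} of Theorem \ref{th1} are both equal to $\cC^d$.
\end{theorem}
\begin{proof}
For (2), combine Theorem \ref{thcart} with Lemma \ref{lemmono}.

Let $(a_n)$ be as in (1), and let $Z\subset\Aff^d$ be an irreducible closed subvariety. Solving the recurrence over the function field of $Z$, we get
\[
a_n|_Z=\sum_ib_i(n)\lambda_i^n\qquad\text{for large }n,
\]
where the $\lambda_i$ and the coefficients of the polynomials $b_i$ lie in a finite Galois extension of $\Q(Z)$. Over a small enough smooth affine open $X\subset Z$, this extension defines a Galois cover $Y$ on which all these elements are regular. Put $g(\sigma)=\sum_ib_i(0)\sigma(\lambda_i)$. For large $p$ and $y$ above $x\in X(\F_p)$,
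\[
y(g(\phi_y))=\sum_iy(b_i(0))\,y(\lambda_i)^p=a_p(x).
\]
By Theorem \ref{thcart} and Lemma \ref{lemmono}, the sum of $a_p$ over $X(\F_p)$ defines an element of $\cC(Y)\subset\cC^d$. Noetherian induction partitions $\Aff^d$ into finitely many such $X$, and they partition $\F_p^d$ for large $p$. So the set (1) is contained in $\cC^d$.

Conversely, let $X=\{Q\neq0\}$, $Y$ and $g$ be as in (2). Since the cover is Galois, the map $b\otimes\lambda\mapsto(\sigma\mapsto b\,\sigma(\lambda))$ identifies $B\otimes_{\cO(X)}B$ with the ring of functions $\Gamma\to B$. Write $g(\sigma)=\sum_ib_i\sigma(\lambda_i)$. Following the construction in \cite{Ros20}, put
\[
s_n:=\frac1{|\Gamma|}\sum_i\sum_{\sigma\in\Gamma}\sigma(b_i\lambda_i^n)\in\cO(X).
\]
Then $s_p(x)=g(\phi_x)$ for large $p$ and all $x\in X(\F_p)$.

It remains to clear denominators. Choose $e\geq1$ such that all $Q^{e-1}b_i$ and $Q^e\lambda_i$ are integral over $\Q[x_1,\ldots,x_d]$. Set $a_n=Q^{2e(n-1)}s_n$ for $n\geq3$, and $a_0=a_1=a_2=0$. Each $a_n$ is a polynomial divisible by $Q$. The sequence is recurrent with characteristic polynomial $T^3\prod_{i,\sigma}(T-Q^{2e}\sigma(\lambda_i))$, whose coefficients lie in $\Q[x_1,\ldots,x_d]$. For large $p$ and $x\in\F_p^d$, the value $a_p(x)$ is $g(\phi_x)$ if $Q(x)\neq0$, and is $0$ otherwise. So (2) is contained in (1).
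\end{proof}

\section{Functions that are not equivariant}

This section contains the proofs of Theorem \ref{th3} and Corollary \ref{cor2}.

Let $L/\Q$ be a finite Galois extension. Let $R_L$ be the set of sequences $a_n=uv_n$ $(n\geq1)$, where $u$ is a row vector over $L$ and the column vectors $v_n$ over $L$ satisfy $v_{n+1}=M(n)v_n$ for a matrix $M$ with entries in $L[n]$. Direct sums and tensor products show that $R_L$ is an $L$-algebra. Restriction of scalars shows that $\Tr_{L/\Q}$ maps $R_L$ to $R_\Q$.

Every sequence in $R_\Q$ satisfies a recurrence \eqref{eqpoly}. Indeed, $a_{n+j}=u_j(n)v_n$ for row vectors $u_j$ over $\Q[n]$. Since this ring is Noetherian, some $u_r$ is a $\Q[n]$-linear combination of $u_0,\ldots,u_{r-1}$.

Call a family of residues $b(\fP)\in\cO_L/\fP$ \emph{realizable} if there is an $(a_n)\in R_L$ with $a_p\equiv b(\fP)\pmod\fP$ for all large $p$ and all $\fP\mid p$. Realizable families form an $L$-algebra. Call a condition on $\fP$ realizable if its indicator function is. Finite Boolean combinations of realizable conditions are then realizable.

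When the residue of $\alpha\in L$ modulo $\fP$ lies in $\F_p$, we write $\nu_\fP(\alpha)$ for its representative in $\{0,\ldots,p-1\}$.

\begin{lemma}\label{lemorder}
Let $\sigma\in\gal(L/\Q)$, and let $\gamma,\gamma'$ lie in the fixed field $L^\sigma$. The condition $\phi_\fP=\sigma$ is realizable, and so is the condition
\[
\phi_\fP=\sigma\quad\text{and}\quad\nu_\fP(\gamma)<\nu_\fP(\gamma').
\]
\end{lemma}
\begin{proof}
If $\theta$ generates $L$, the first condition is realized by the sequence
\[
\prod_{\tau\neq\sigma}\frac{\theta^n-\tau(\theta)}{\sigma(\theta)-\tau(\theta)}.
\]

For the second we use the classical formula for the carry in base $p$. Let $p$ be odd and $0\leq\alpha,\beta<p$. By Vandermonde's identity and Lucas's congruence,
\begin{equation}\label{eqcarry}
\sum_{0<j<p}\binom\alpha j\binom\beta{p-j}=\binom{\alpha+\beta}p\equiv
\begin{cases}1&\text{if }\alpha+\beta\geq p,\\0&\text{otherwise}\end{cases}\pmod p.
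\end{equation}
Wilson's theorem gives $j!\,(p-j)!\equiv(-1)^jj$ and $-1/j\equiv\prod_{0<i<p,\,i\neq j}i$. Hence the left side of \eqref{eqcarry} is congruent to $\kappa_p(\alpha,\beta)$, where
\[
\kappa_n(\alpha,\beta):=\alpha\beta\sum_{0<j<n}\ \prod_{0<i<j}i(i-\alpha)\prod_{j<i<n}i(i+\beta).
\]
These polynomials have integer coefficients, and they satisfy
\[
\begin{pmatrix}\kappa_{n+1}\\w_{n+1}\end{pmatrix}=
\begin{pmatrix}n(n+\beta)&1\\0&n(n-\alpha)\end{pmatrix}
\begin{pmatrix}\kappa_n\\w_n\end{pmatrix},\qquad
\begin{pmatrix}\kappa_1\\w_1\end{pmatrix}=\begin{pmatrix}0\\\alpha\beta\end{pmatrix},
\]
where $w_n=\alpha\beta\prod_{0<i<n}i(i-\alpha)$. So $(\kappa_n(\alpha,\beta))\in R_L$ for all $\alpha,\beta\in L$.

Now $\nu_\fP(\gamma)<\nu_\fP(\gamma')$ holds exactly when $\nu_\fP(\gamma')+\nu_\fP(\gamma-\gamma')\geq p$. The second condition is therefore realized by the product of $\kappa_n(\gamma',\gamma-\gamma')$ with the sequence realizing the first.
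\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Write $\Qb$ as the union of a tower $\Q=L_0\subset L_1\subset\cdots$ of finite Galois extensions of $\Q$. We choose compatible primes $\fP_{p,j}$ of $L_j$ above $p$, by induction on $j$, so that the condition $\fP=\fP_{p,j}$ is realizable. There is nothing to do for $j=0$.

Let $L=L_j$ with $j\geq1$. Fix a total order on $\gal(L/\Q)$, and for each $\sigma$ an algebraic integer $\gamma_\sigma$ generating $L^\sigma$. Give each unramified prime $\fP$ the label
\[
\big(\sigma,\ \nu_\fP(\gamma_\sigma)\big),\qquad\text{where }\sigma=\phi_\fP,
\]
and order labels lexicographically. Let $\fP_{p,j}$ be a prime with least label among those above $\fP_{p,j-1}$. For ramified $p$, take any prime above $\fP_{p,j-1}$.

Suppose $\phi_\fP=\sigma$. The prime $\tau\fP$ has Frobenius element $\tau\sigma\tau^{-1}$. If this differs from $\sigma$, the comparison of the labels of $\fP$ and $\tau\fP$ depends only on $\sigma$ and $\tau$. Otherwise it is the comparison of $\nu_\fP(\gamma_\sigma)$ with $\nu_\fP(\tau^{-1}\gamma_\sigma)$, and $\tau^{-1}\gamma_\sigma\in L^\sigma$. For large $p$, equal labels force $\tau^{-1}\gamma_\sigma=\gamma_\sigma$, so that $\tau\in\langle\sigma\rangle$ and $\tau\fP=\fP$.

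Thus, for large $p$, we have $\fP=\fP_{p,j}$ exactly when $\fP$ lies above $\fP_{p,j-1}$ and no $\tau\fP$ with $\tau\in\gal(L_j/L_{j-1})$ has a smaller label. This is realizable by induction and Lemma \ref{lemorder}. The primes $\fP_{p,j}$ together define $\fP_p$.

Now let $g$ be as in the theorem. Composing $g$ with a restriction map, we may assume $L=L_j$. The family
\[
b(\fP):=\sum_\sigma\frac{g(\sigma)}{\operatorname{ord}(\sigma)}\cdot\mathbf 1\big[\fP=\fP_{p,j}\text{ and }\phi_\fP=\sigma\big]
\]
is realized by some $(b_n)\in R_L$. Put $a_n=\Tr_{L/\Q}(b_n)$. For large $p$, the residue of $a_p$ is the sum over $\fP\mid p$ of the traces of $b(\fP)$ down to $\F_p$. Only $\fP_{p,j}$ contributes. If $\sigma$ is its Frobenius element, then its residue field has degree $\operatorname{ord}(\sigma)$, and $g(\sigma)$ reduces into $\F_p$. Hence $a_p\equiv g(\sigma)\pmod{\fP_p}$. A recurrence \eqref{eqpoly} valid for $n\geq1$ becomes valid for $n\geq0$, with any $a_0$, after shifting $n$ by one.
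\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $\mathcal T$ be the set of elements $(g(\phi_{\fP_p})\bmod\fP_p)_p$, for $L$ and $g$ as in Theorem \ref{th3}. It is a countable $\Q$-algebra. It contains $\cP^0_\A$, because \eqref{eqg} implies $\sigma(g(\sigma))=g(\sigma)$. It is integral over $\Q$, because each $g$ takes finitely many algebraic values.

A monic $f\in\mathcal T[x]$ comes from monic polynomials $f_\sigma\in L^\sigma[x]$, indexed by $\sigma\in\gal(L/\Q)$. Enlarging $L$, we may assume that they all split in $L$. For large $p$, distinct roots of $f_\sigma$ remain distinct modulo $\fP_p$. So, when $\phi_{\fP_p}$ restricts to $\sigma$, a root reduces into $\F_p$ if and only if it lies in $L^\sigma$. Let $g(\sigma)$ be a root of $f_\sigma$ in $L^\sigma$ if there is one, and $0$ otherwise. This gives the required element.
\end{proof}

\section{Periods}

It remains to identify $\cC(Y)$ and $\cC^d$ with spaces of periods. We first recall the cohomological facts that we need.

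For a variety $Z$ and a closed subvariety $W$, write $H^i(Z,W)$ for de Rham cohomology and $\Fil^\bullet$ for its Hodge filtration \cite{Del}. Cohomology with compact support is the cohomology of a compactification relative to its boundary. For large $p$ the crystalline Frobenius acts on these groups, compatibly with pull-backs and with the long exact sequence of a triple (\cite{CLM}, \S4).

Frobenius can be computed on the log crystalline cohomology \cite{Kato} of a simplicial resolution by normal crossings pairs. Its reduction modulo a large $p$ is therefore pull-back by the absolute Frobenius on logarithmic de Rham complexes. This is the $p$-th power on functions, and zero on forms of positive degree. In particular $F_\A$ kills $\Fil^1$.

Write $\cP(M)\subset\A$ for the span of the matrix coefficients of $F_\A$ on such a group $M$. For a map $M'\to M$ compatible with Frobenius, we have two rules.
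\begin{itemize}
\item[(a)] If the map is injective, then $\cP(M')\subset\cP(M)$.
\item[(b)] If $M'$ surjects onto $M/\Fil^1$, then $\cP(M)\subset\cP(M')$.
\end{itemize}

Finally, let $\Yb$ be smooth and projective, and let $D+E$ be a reduced simple normal crossings divisor. Then
\begin{equation}\label{eqlog}
H^i(\Yb\setminus E,D\setminus E)=\HH^i\big(\Yb,\Omega^\bullet(\log(D+E))(-D)\big).
\end{equation}
The Hodge spectral sequence of this complex degenerates, so the quotient of \eqref{eqlog} by $\Fil^1$ is $H^i(\Yb,\cO(-D))$.

\subsection{Smooth affine varieties}

\begin{theorem}\label{thmat}
If $Y$ is connected, smooth and affine of dimension $d$, then $\cP(H^d_c(Y))=\cC(Y)$.
\end{theorem}
\begin{proof}
Take $\Yb$, $D$, $V$ and $H$ as in \S\ref{secgal}. For $e\in\Z$, let $K_e$ be the complex $\Omega^\bullet(\log D)(eD)$. Then $H^d_c(Y)=\HH^d(K_{-1})$ and $H=\HH^d(K_0)$. These spaces are Poincar\'e dual, by the wedge product $K_{-1}\times K_0\to K_{-1}\subset\Omega^\bullet$ followed by the trace. We normalize the sign of the trace to agree with $t$. For $\alpha\in H^d_c(Y)$, write $\bar\alpha$ for its image in $H^d(\cO(-D))=V^\vee$.

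Let $\omega\in\Omega^d(Y)$. The union of the $K_e$ is the de Rham complex of $Y$. So we can fix $e\geq0$ such that $\omega$ is a section of $K_e$ whose class in $\HH^d(K_e)$ is the image of $[\omega]\in\HH^d(K_0)$. This persists modulo large $p$. For $p>e$, the Frobenius of $K_{-1}$ modulo $p$ factors through maps of complexes
\[
K_{-1}\longrightarrow\cO(-D)\xrightarrow{\ s\mapsto s^p\ }K_{-1-e}\longrightarrow K_{-1}.
\]
We may therefore compute the pairing of $F\alpha$ with $[\omega]$ using $K_{-1-e}\times K_e\to K_{-1}$. This gives, modulo all large $p$,
\[
\langle F\alpha,[\omega]\rangle=t(\bar\alpha^p\,\omega)=t(\bar\alpha\,C(\omega)).
\]
The left sides span $\cP(H^d_c(Y))$. The right sides span $\cC(Y)$, because $\alpha\mapsto\bar\alpha$ is onto $V^\vee$.
\end{proof}

Theorem \ref{th2} follows from Theorems \ref{thcart} and \ref{thmat}.

\subsection{Arbitrary varieties}
Let $\mathcal R^d$ be the union of the spaces $\cC(U)$ over dense affine open $U\subset\Aff^{d+1}$. The next theorem, together with Theorem \ref{thseq}, completes the proof of Theorem \ref{th1}.

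\begin{theorem}\label{thdim}
The set \textup{(3)} of Theorem \ref{th1} is equal to $\cC^d$ and to $\mathcal R^d$.
\end{theorem}
\begin{proof}
\emph{The set \textup{(3)} is contained in $\cC^d$.} Let $\dim Z\leq d$. If $i>d$, then $\Fil^1H^i(Z)=H^i(Z)$ by \cite{Del}, Th\'eor\`eme 8.2.4, and $F_\A$ vanishes. So assume $i\leq d$. Jouanolou's construction \cite{Jou} gives an affine variety that is a torsor under a vector bundle on $Z$, and hence has the same cohomology. We may thus assume that $Z$ is affine, of arbitrary dimension.

We use the basic lemma of Beilinson and Nori (\cite{HM}, \S2.5): an affine variety $Z$ of dimension $n$ has a closed subvariety $W$ of smaller dimension with $H^j(Z,W)=0$ for $j\neq n$. If $n>i$, then $H^i(Z)$ injects into $H^i(W)$. By (a) and induction, we reduce to $\dim Z\leq i$. We may assume $\dim Z=i$, since otherwise $H^i(Z)=0$.

Choose a smooth affine open $Y\subset Z$ of pure dimension $i$ whose complement $W$ has dimension less than $i$. As $W$ is affine, $H^i(W)=0$, so $H^i(Z,W)$ surjects onto $H^i(Z)$. Resolve a projective closure of $Z$ to obtain a smooth projective compactification $\Yb$ of $Y$ with simple normal crossings boundary $D+E$, where $E$ is the preimage of the hyperplane at infinity. By excision, $H^i(Z,W)$ is the group \eqref{eqlog}. Modulo $\Fil^1$, the natural map $H^i_c(Y)\to H^i(Z,W)$ becomes
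\[
H^i(\Yb,\cO(-D-E))\to H^i(\Yb,\cO(-D)).
\]
This is surjective, because $\dim E<i$. By (b), we get $\cP(H^i(Z))\subset\cP(H^i_c(Y))$. The latter lies in $\cC^d$, by Lemma \ref{lemmono} and by Theorem \ref{thmat} applied to each component of $Y$.

\emph{The set $\cC^d$ is contained in $\mathcal R^d$.} Let $Y$ be connected, smooth and affine of dimension $d$. It is birational to a hypersurface, and shrinking $Y$ can only enlarge $\cC(Y)$. So we may assume that $Y$ is closed in an affine open $U'\subset\Aff^{d+1}$. The set $U=U'\setminus Y$ is affine. Since $U'$ is smooth and affine of dimension $d+1$, we have $H^d_c(U')=0$, and so $H^d_c(Y)$ injects into $H^{d+1}_c(U)$. Now (a) and Theorem \ref{thmat} give $\cC(Y)\subset\cC(U)$.

\emph{The set $\mathcal R^d$ is contained in \textup{(3)}.} Let $U\subset\Aff^{d+1}$ be a dense affine open set. The variety $Z=\PP^{d+1}\setminus U$ has dimension $d$, and there is an exact sequence
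\[
H^d(Z)\to H^{d+1}_c(U)\to H^{d+1}(\PP^{d+1})\to H^{d+1}(Z).
\]
The last map is injective. Indeed, its source vanishes unless $d+1=2j$, and in that case $j\leq d$, so the $j$-th power of the hyperplane class is non-zero on $Z$. The first map is therefore surjective, and (b) gives $\cC(U)\subset\cP(H^d(Z))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
We have $\cP^d_\A=\mathcal R^d$. Theorem \ref{thcart}, applied to the trivial cover of $U=\{Q\neq0\}$, shows that $\cC(U)$ consists of the sums over $U(\F_p)$ of the functions $P/Q^e$ with $e\geq1$. This proves the equivalence with (1).

For (2), suppose $Q(0)\neq0$ and $P/Q=\sum_uc(u)x^u$. The form $\omega=(P/Q)\,dx/x$ is regular on $U=\{x_0\cdots x_dQ\neq0\}$, and \eqref{eqC} gives
\[
C(\omega)=\sum_uc(pu)x^u\frac{dx}x.
\]
Extracting the coefficient of $x_0\cdots x_d\,dx/x$ is a linear form on $\Omega^d(U)$. Hence $(c(p,\ldots,p))_p\in\cC(U)$.

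Conversely, let $U\subset\Aff^{d+1}$ be a dense affine open set, and write $dx=dx_0\wedge\dots\wedge dx_d$. Rational points are dense in $U$, so the evaluations $\eta\mapsto(\eta/dx)(z)$ with $z\in U(\Q)$ span the dual of the finite-dimensional space $V$. Thus $\cC(U)$ is spanned by the elements $\big((C(R\,dx)/dx)(z)\big)_p$ with $R\in\cO(U)$. By \eqref{eqC}, in coordinates centred at $z$, the $p$-th component of this element is the coefficient of $(x_0\cdots x_d)^p$ in
\[
x_0\cdots x_d\,R(z+x).
\]
This rational function is regular at the origin, and so is any linear combination of such functions. This proves the equivalence with (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} G.~W. Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory \textbf{80} (2000), 291--303.

\bibitem{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

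\bibitem{CLM} B.~Chiarellotto, C.~Lazda and N.~Mazzari, \emph{The filtered Ogus realisation of motives}, J. Algebra (2019), arXiv:1808.03146.

\bibitem{Del} P.~Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57, and \textbf{44} (1974), 5--77.

\bibitem{Ful} W.~Fulton, \emph{A fixed point formula for varieties over finite fields}, Math. Scand. \textbf{42} (1978), 189--196.

\bibitem{SGA5} A.~Grothendieck et al., \emph{Cohomologie $\ell$-adique et fonctions $L$} (SGA 5), Lecture Notes in Math. 589, Springer, 1977.

\bibitem{HM} A.~Huber and S.~M\"uller-Stach, \emph{Periods and Nori motives}, Springer, 2017.

\bibitem{Jou} J.-P. Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, in Lecture Notes in Math. 341, Springer, 1973, 293--316.

\bibitem{Kato} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 191--224.

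\bibitem{Katz} N.~Katz, \emph{Une formule de congruence pour la fonction $\zeta$}, SGA 7 II, Expos\'e XXII, Lecture Notes in Math. 340, Springer, 1973.

\bibitem{Kol} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. 166, Princeton Univ. Press, 2007.

\bibitem{LZ} F.~Luca and W.~Zudilin, \emph{Poor man's transcendence for Frobenius traces of elliptic curves}, arXiv:2507.14773.

\bibitem{MSU} D.~Matsuzuki, H.~Sakamoto and J.~Ueki, \emph{Positive characteristic analogues of finite algebraic numbers}, arXiv:2601.21209.

\bibitem{Ros20} J.~Rosen, \emph{A finite analogue of the ring of algebraic numbers}, J. Number Theory \textbf{208} (2020), 59--71.

\bibitem{Ros18} J.~Rosen, \emph{Sequential periods of the crystalline Frobenius}, arXiv:1805.01885.

\bibitem{RTTY} J.~Rosen, Y.~Takeyama, K.~Tasaka and S.~Yamamoto, \emph{The ring of finite algebraic numbers and its application to the law of decomposition of primes}, J. Number Theory (2024), arXiv:2208.11381.

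\end{thebibliography}
\end{document}
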